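\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bt}{\bar\theta}
\newcommand{\bvt}{\bar\vartheta}
\newcommand{\hd}{\hat\partial}

\title{The continuous spin limit of higher spin actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct local, Lorentz covariant and gauge invariant actions for
massless continuous spin fields, bosonic and fermionic, with an arbitrary
Young diagram of the short little group and in any dimension $D\geqslant4$.
Earlier covariant actions allowed at most one row. The fields are
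holomorphic tensors on an auxiliary supersphere. We prove that the actions
propagate exactly the required states, with positive norm. We then give an
explicit change of variables under which the action of a massive field of
spin $s$ and mass $\mu/s$ tends to the continuous spin action, off shell and
without gauge fixing, with an error of order $1/s$.
\end{abstract}

\section{Introduction}

In Wigner's classification \cite{Wigner}, a massless particle in $D$
dimensions is specified by a unitary irreducible representation (UIR) of the
Euclidean group $E_{D-2}$. When the translations of this group act
nontrivially, the particle is said to have continuous spin. It then carries
two labels: a mass scale $\mu>0$ and a representation of the ``short'' little
group $SO(D-3)$, described by a Young diagram $Y$ \cite{Brink}.

These representations are contractions of massive ones. One adds to $Y$ a
first row of length $s$ and lets $s$ grow, with the mass given by $m=\mu/s$
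\cite{Khan}. Bekaert and Mourad \cite{BM} carried out this limit on field
equations. They obtained gauge invariant equations for $Y=\emptyset$ and
gauge-fixed ones for general $Y$. They found that the limit of the ``Einstein
tensor'' was singular in their variables, and left open the existence of an
action.

For $Y=\emptyset$, an action was later found by Schuster and Toro \cite{ST},
in a form close to Segal's action for helicity fields \cite{Segal}. Its
fermionic version is given in \cite{BNS}. Metsaev wrote these theories as
infinite towers of (Fang--)Fronsdal fields, in a formalism which also covers
massive fields \cite{Metsaev16}. Khabarov and Zinoviev \cite{KZ} obtained
covariant actions for diagrams $Y$ with one row as limits of massive actions
with two rows. For an arbitrary diagram, there are gauge invariant equations
of motion \cite{AG,ACG} and there are light-cone actions \cite{Metsaev21}. To
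our knowledge, no covariant action has been given when $Y$ has two or more
rows.

Our aim is to construct such an action for every $Y$ and to obtain it as a
limit. Sections \ref{sec:prelim} and \ref{sec:massive} set up the auxiliary
variables and the massive theory. In Section \ref{sec:action} we write the
bosonic continuous spin action, which is of second order in derivatives. We
show that its plane wave solutions, modulo gauge transformations, form the
representation $(\mu,Y)$, and that the residue of the exchange between
conserved currents is positive. In Section \ref{sec:limit} we construct a
map from continuous spin fields onto massive fields, under which the massive
action equals the continuous spin action up to a normalisation and to
$O(1/s)$. Section \ref{sec:fermions} proves the same statements for fermions,
with an action of first order. Section \ref{sec:conclusions} contains our
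conclusions.

The method of adding anticommuting directions to the spin variables, and the
resulting form of the bosonic action, are due to Siegel and Zwiebach
\cite{SZ}. Metsaev has used this method for totally symmetric continuous spin
fields, and has formulated the algebraic equations which a general field in
anti de Sitter space must solve \cite{MetsaevBV}. The removal of the extra
directions is the Parisi--Sourlas mechanism \cite{PS}, which in
representation theory is the Duflo--Serganova functor \cite{DS}. What we add
is a field space with a finite nondegenerate scalar product for every $Y$,
the determination of its spectrum, and the limit.

\section{The continuous spin representations}\label{sec:prelim}

\subsection{Physical states}

Let $p\neq0$ be a null momentum and $n$ a null vector with $p\cdot
n=1$.\footnote{The metric is mostly plus, and $p=-i\partial/\partial x$. We
work at a fixed real momentum, so that an action is the integral over $p$ of
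the Lagrangian $\cL$. Derivatives with respect to odd variables act from the
left.} The label $\perp$ refers to the Euclidean space $\mathbb R^{D-2}$
orthogonal to both. We write $Y=(r_1,\dots,r_c)$, with $2c\leqslant D-3$ and
$r=r_1+\dots+r_c$.

The single valued states of momentum $p$ are functions
$f(\xi_\perp,u_{1\perp},\dots,u_{c\perp})$ on the sphere $\xi_\perp^2=1$.
They are polynomial in the $u_a$ and obey
\begin{gather}
(u_a\cdot\partial_b-r_a\delta_{ab})f=0\qquad(a\leqslant b),\label{young}\\
\xi\cdot\partial_af=0,\qquad \partial_a\cdot\partial_bf=0,\label{trace}
\end{gather}
where $\partial_a=\partial/\partial u_a$. Thus $f$ is a traceless tensor
field of symmetry $Y$ tangent to $S^{D-3}$. Its norm is the $L^2$ norm. The
rotations of $E_{D-2}$ act geometrically, and a translation $b$ multiplies
$f$ by $e^{i\mu b\cdot\xi}$. This is the representation $(\mu,Y)$.

It is irreducible, except when $D$ is odd and $2c=D-3$. In that case the
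tensors split into self-dual and anti-self-dual parts, and $(\mu,Y)$ is the
sum of two UIR exchanged by parity. We keep both, as is usual for tensor
fields.

\subsection{Auxiliary supervectors}\label{sec:super}

We extend each auxiliary vector to $y=(y^\mu,\vartheta,\bvt)$, with two
anticommuting components. Those of $\xi$ are called $\theta,\bt$, and those
of $u_a$ are called $\theta_a,\bt_a$. The momentum has none. The contractions
are
\be\label{contr}
\begin{gathered}
y\cdot y'=y^\mu y'_\mu+\vartheta\bvt'+\vartheta'\bvt,\qquad
y\cdot\partial_{y'}=y^\mu\partial'_\mu+\vartheta\partial_{\vartheta'}
+\bvt\partial_{\bvt'},\\
\partial_y\cdot\partial_{y'}=\partial^\mu\partial'_\mu
+\partial_\vartheta\partial_{\bvt'}+\partial_{\vartheta'}\partial_{\bvt}.
\end{gathered}
\ee
Their commutation relations are those of ordinary vectors in dimension $D-2$,
which is called the superdimension. We reserve $\xi^2$ for $\xi^\mu\xi_\mu$,
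so that $\xi\cdot\xi=\xi^2+2\theta\bt$.

All contractions commute with the following generators of $osp(D-1,1|2)$, in
which the sums run over the supervectors present:
\be\label{gens}
\begin{gathered}
q=\sum\big(\vartheta\,p\cdot\partial_y+p\cdot y\,\partial_{\bvt}\big),\\
M=\sum\vartheta\partial_{\bvt},\qquad
\bar M=\sum\bvt\partial_\vartheta,\qquad
N=\sum(\vartheta\partial_\vartheta-\bvt\partial_{\bvt}).
\end{gathered}
\ee
The last three span $sl(2)$, with $[M,\bar M]=N$. We call $N$ the ghost
number. One has
\be
[N,q]=q,\qquad [M,q]=0,\qquad q^2=p^2M.
\ee

On polynomial variables we use the Fock product, defined by $(1,1)=1$,
$(y^\mu)^\dagger=\partial/\partial y_\mu$, $\vartheta^\dagger=\partial_{\bvt}$
and $\bvt^\dagger=\partial_\vartheta$. It is Hermitian and nondegenerate. The
operators $q,M,\bar M$ are Hermitian and $N$ is anti-Hermitian. The product
stays nondegenerate on the solutions of (\ref{young}), since these are the
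highest weight vectors of weight $Y$ for the algebra $gl(c)$ spanned by the
$u_a\cdot\partial_b$.

When $p^2=0$, the operator $q$ is a de Rham differential. In the coordinates
$n\cdot y$, $p\cdot y$, $y_\perp$, set
\be\label{homotopy}
h=\sum\Big(n\cdot y\,\partial_\vartheta
+\bvt\,\frac{\partial}{\partial(p\cdot y)}\Big).
\ee
Then $\{q,h\}$ counts the degree in the non-transverse variables $n\cdot y$,
$p\cdot y$, $\vartheta$, $\bvt$. It is invertible on the polynomials, or the
entire functions, that vanish when these variables do. Hence the cohomology of
$q$ lies in ghost number zero and consists of the functions of the $y_\perp$.
The class of a cocycle is its restriction to the transverse variables. In
particular, each contraction acts on the cohomology as its transverse
version. Since $h$ commutes with $gl(c)$, all this remains true after
imposing (\ref{young}).

\subsection{The traceless projector}\label{sec:proj}

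Representations of $osp$ are not completely reducible in general, so we must
check that traces can be removed. We adapt the product formula of \cite{BGH}.
Consider $\ell$ supervectors $u_a$ in superdimension $\delta\geqslant2\ell$,
and define
\be\label{casimir}
A=\sum_{a,b}(u_a\cdot u_b)(\partial_a\cdot\partial_b),\qquad
\mathcal C=\sum_{a,b}(u_a\cdot\partial_b)(u_b\cdot\partial_a)
+(\delta-\ell-1)\sum_au_a\cdot\partial_a-A.
\ee
The operator $\mathcal C$ is the quadratic Casimir of $osp$, and it commutes
with the contractions. On polynomials of $gl(\ell)$ type $\lambda$ it equals
$e(\lambda)-A$, where
\be
e(\lambda)=\sum_a\lambda_a(\lambda_a+\delta-2a).
\ee
Because $\delta\geqslant2\ell$, we have $e(\lambda')<e(\lambda)$ for every
proper subdiagram $\lambda'\subsetneq\lambda$.

Let $F_\lambda(x)=\prod_{\lambda'\subsetneq\lambda}(x-e(\lambda'))$. We show
by induction on $\lambda$ that $(\mathcal C-e(\lambda))F_\lambda(\mathcal C)$
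vanishes on type $\lambda$. By Pieri's rule, the traces of a polynomial
$\Phi$ of type $\lambda$ have types $\lambda'\subsetneq\lambda$. By the
induction hypothesis they are annihilated by $F_\lambda(\mathcal C)$.
Therefore $F_\lambda(\mathcal C)\Phi$ is traceless, and so it is annihilated
by $A=e(\lambda)-\mathcal C$, as claimed.

It follows that, on type $\lambda$, the operator
\be\label{proj}
P_\lambda=\frac{F_\lambda(\mathcal C)}{F_\lambda(e(\lambda))}
=\prod_{\lambda'\subsetneq\lambda}
\Big(1-\frac{A}{e(\lambda)-e(\lambda')}\Big)
\ee
projects onto the traceless polynomials. It is Hermitian and is built from
contractions. Its coefficients depend on the space only through $\delta$.

\section{Massive higher-spin fields}\label{sec:massive}

\subsection{The action}

The massive field with diagram $(s,Y)$ is a Kaluza--Klein mode in $D+1$
dimensions. We introduce supervectors $U_A=(u_A,v_A)$, $A=0,\dots,c$, where
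$v_A$ is the extra component, and we write $\hd_A=\partial/\partial U_A$. Let
$\cV_s$ be the space of polynomials obeying
\be\label{Vs}
(U_A\cdot\hd_B-r_A\delta_{AB})\Phi=0\quad(A\leqslant B),\qquad
\hd_A\cdot\hd_B\,\Phi=0,
\ee
with $r_0=s$. The superdimension is $D-1\geqslant2(c+1)$. The projector
(\ref{proj}) therefore exists, and the Fock product is nondegenerate on
$\cV_s$. For the momentum $(p,m)$, the operator $q$ becomes
\be
Q_m=q+mB,\qquad
B=\sum_A\big(\theta_A\partial_{v_A}+v_A\partial_{\bt_A}\big).
\ee

The construction of \cite{SZ} uses only the following data, and we review it
in this generality. There is a space $\cH=\bigoplus_k\cH^k$, graded by ghost
number, on which $sl(2)$ acts with bounded spins. It has a nondegenerate
Hermitian product for which $M,\bar M$ are Hermitian. There is also a
Hermitian operator $Q$ of ghost number one such that
\be\label{algebra}
[M,Q]=0,\qquad Q^2=\Box\,M,
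\ee
where $\Box$ is a real number. In the present case $\cH=\cV_s$, $Q=Q_m$ and
$\Box=p^2+m^2$.

The field $\Phi$ is an $sl(2)$ singlet, that is $N\Phi=M\Phi=0$. The
Lagrangian is
\be\label{L}
\cL[\Phi]=-\Box\,(\Phi,\Phi)+(Q\Phi,\bar MQ\Phi)=-(\Phi,K\Phi),\qquad
K=\Box-Q\bar MQ.
\ee
Put $C=\bar MQ\Phi$. Since $MQ\Phi=0$, we have $MC=Q\Phi$, and then
$MK\Phi=-Q^2\Phi=0$. Thus $K\Phi$ is again a singlet. The space $\cH^0$ is
the orthogonal sum of the singlets and of $M\cH^{-2}$, so the product is
nondegenerate on singlets. The equation of motion is therefore $K\Phi=0$.
Since $M$ is injective on $\cH^{-1}$, it is equivalent to the existence of
$C\in\cH^{-1}$ with
\be\label{triplet}
Q\Phi=MC,\qquad QC=\Box\,\Phi.
\ee

For any $\Lambda\in\cH^{-1}$ and $\chi\in\cH^{-2}$, the system
(\ref{triplet}) is invariant under
\be\label{gauge}
\delta\Phi=Q\Lambda+M\chi,\qquad \delta C=\Box\,\Lambda+Q\chi.
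\ee
The parameter $\chi$ serves to bring any $\Phi\in\cH^0$ to a singlet. What
remains is $\delta\Phi=\Pi Q\Lambda$, where $\Pi$ is the algebraic projector
on singlets. These variations satisfy $K\delta\Phi=0$ and $K$ is Hermitian,
so they leave (\ref{L}) invariant.

\subsection{Physical content}\label{sec:content}

If $\Box\neq0$, every solution of (\ref{triplet}) is pure gauge, with
$\Lambda=C/\Box$ and $\chi=0$. If $\Box=0$, then $Q^2=0$. Suppose that the
cohomology of $Q$ vanishes in ghost numbers $-1$ and $-2$. Since $QC=0$, we
can then remove $C$ by means of $\chi$, which leaves $Q\Phi=0$. The residual
parameters obey $Q\chi=0$. Hence $\chi=Q\chi'$ and
$\delta\Phi=Q(\Lambda+M\chi')$. We conclude that
\be\label{H0}
\{\text{solutions}\}/\{\text{gauge transformations}\}\simeq H^0(Q).
\ee

Now add the coupling $(J,\Phi)+(\Phi,J)$ to a singlet current. Gauge
invariance requires $QJ=0$. Then $KJ=\Box J$, and the sourced equation is
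solved by $\Phi=J/\Box$. The exchange amplitude is
\be\label{exchange}
\frac{(J,J)}{\Box}.
\ee
As $Q$ is Hermitian, the residue depends only on the class of $J$ in
$H^0(Q)$.

For the massive field, we apply Section \ref{sec:super} to the null momentum
$(p,m)$. The projector (\ref{proj}) commutes with $Q_m$ and acts on the
cohomology as the traceless projector of $\mathbb R^{D-1}$. The cohomology of
$\cV_s$ thus lies in ghost number zero, and consists of the traceless
$O(D-1)$ tensors of symmetry $(s,Y)$ with their positive norm. This is the
massive particle.

\section{The continuous spin action}\label{sec:action}

\subsection{Fields on the supersphere}

Let $\cA$ be the space of functions $\Phi(\xi,u_1,\dots,u_c)$ of supervectors
which are \emph{entire} in $\xi^\mu\in\mathbb C^D$, polynomial in the other
variables, and obey (\ref{young}). The quotient
$\cB=\cA/(\xi\cdot\xi-1)\cA$ consists of their restrictions to the
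supersphere $\xi\cdot\xi=1$. Our field space is
\be\label{H}
\cH=\{\Phi\in\cB:\ \xi\cdot\partial_a\Phi=0,\ \
\partial_a\cdot\partial_b\,\Phi=0\}.
\ee
The Taylor coefficients in $\xi$ form an infinite tower of Lorentz tensors.
The class of functions is part of the definition of the theory, as was
stressed in \cite{AG}.

The constraints in (\ref{H}) are solved by a projector. The operator
$\sum_a(\xi\cdot u_a)(\xi\cdot\partial_a)$ counts the components along $\xi$
and has eigenvalues $0,\dots,r$. The projector $P_\xi$ on its kernel is a
polynomial in it. The tangential operators
\be
\tilde u_a=u_a-\xi\,(\xi\cdot u_a),\qquad
\tilde\partial_a=\partial_a-\xi\,(\xi\cdot\partial_a)
\ee
have the commutation relations of superdimension $D-3\geqslant2c$. Let $P_Y$
be the projector (\ref{proj}) built from them. Then $P=P_YP_\xi$ projects
$\cB$ onto $\cH$. It is built from contractions, and it commutes with the
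generators (\ref{gens}) and with multiplication by functions of $\xi$.

For an entire function $F=F_0+\theta\bt F_1+(\text{odd terms})$, the
normalised Berezin integral of $\delta(\xi\cdot\xi-1)F$ is
\be\label{integral}
\int_\xi F=-\frac{2}{D-2}\int d\xi\,
\Big[\delta'(\xi^2-1)F_0+\tfrac12\delta(\xi^2-1)F_1\Big].
\ee
Here $\xi^0$ is taken imaginary, so that the integral is over a compact
sphere, and $\int d\xi\,\delta(\xi^2-1)=1$. It is known \cite{DeBie} that
(\ref{integral}) is given by Pizzetti's series
\be\label{pizzetti}
\int_\xi F=\sum_{k\geqslant0}
\frac{\Gamma(\frac{D-2}2)}{4^kk!\,\Gamma(k+\frac{D-2}2)}\,(\Delta^kF)(0),
\qquad \Delta=\partial_\xi\cdot\partial_\xi,
\ee
which converges for entire $F$ by Cauchy's estimates. The first form shows
that the integral vanishes on multiples of $\xi\cdot\xi-1$. The second shows
that it is invariant under the real Lorentz group and under (\ref{gens}). The
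series is also the one which gives the mean over the unit sphere of
$\mathbb R^{D-2}$. For a function of $\xi_\perp$ alone, $\int_\xi$ is
therefore the mean over $S^{D-3}$.

We define $(\Phi,\Psi)$ as $\int_\xi$ of the Fock product in the $u_a$. The
conjugation reverses the order of factors, sends $F(\xi^\mu)$ to the entire
function $\overline{F(\overline{\xi^\mu})}$, and acts on the odd coordinates
by $\theta^\dagger=-\theta$, $\bt^\dagger=\bt$. Integration by parts gives
$\partial_\theta^\dagger=-\partial_\theta$ and
$\partial_{\bt}^\dagger=\partial_{\bt}$. Hence $q$, $M$, $\bar M$, $i\theta$
and $P$ are Hermitian.

This product is nondegenerate. Indeed, a function on the supersphere can be
written as $F_0+\theta F_++\bt F_-$, with $F_0$ defined modulo $(\xi^2-1)^2$
and $F_\pm$ modulo $\xi^2-1$. Suppose it is orthogonal to everything. Pairing
it with multiples of $\theta\bt$, $\bt$ and $\theta$ shows that $F_0$ and
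$F_\pm$ vanish on the compact sphere, hence on the complex quadric. Pairing it
with functions of $\xi^\mu$ then shows that $F_0/(\xi^2-1)$ vanishes there
too. The product is thus nondegenerate on $\cB$, and also on $\cH=P\cB$.

Finally, we set
\be\label{Q}
Q=q-i\mu\,\theta .
\ee
Since $q$ anticommutes with $\theta$, the relations (\ref{algebra}) hold with
$\Box=p^2$. All the assumptions of Section \ref{sec:massive} are met. The
continuous spin Lagrangian and its gauge symmetry are
\be\label{Lcs}
\boxed{\ \cL[\Phi]=-p^2(\Phi,\Phi)+(Q\Phi,\bar MQ\Phi),\qquad
\delta\Phi=\Pi Q\Lambda,\ }
\ee
where $\Phi\in\cH$ is a singlet. The Lagrangian is finite, Lorentz invariant
and of degree two in $p$. In position space $iQ$ has real coefficients, so
the field may be taken real.

\subsection{Physical content}\label{sec:cscontent}

By Section \ref{sec:content}, we only have to compute the cohomology of $Q$
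at $p^2=0$. We have
\be
Q=e^{i\mu\,n\cdot\xi}\;q\;e^{-i\mu\,n\cdot\xi}.
\ee
The exponentials preserve entire functions, which is the reason for our
choice of class. The cohomology of $\cA$ therefore lies in ghost number zero,
and it is represented by
\be\label{rep}
e^{i\mu\,n\cdot\xi}f(\xi_\perp,u_{a\perp}),
\ee
with $f$ entire and subject to (\ref{young}).

Multiplication by $\xi\cdot\xi-1$ is injective on $\cA$ and commutes with
$Q$. It gives an exact sequence of complexes $0\to\cA\to\cA\to\cB\to0$. On
the cohomology it acts as multiplication by $\xi_\perp^2-1$, which is also
injective. By the long exact sequence, the cohomology of $\cB$ lies in ghost
number zero and consists of the functions $f$ modulo $\xi_\perp^2-1$.

The cohomology of the direct summand $\cH=P\cB$ is the image of the operator
induced by $P$. This operator is given by the same formula as $P$, with
transverse contractions. The tangent space of $S^{D-3}$ has dimension $D-3$,
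which is the value of $\delta$ used in $P_Y$. The induced operator is thus
the projector on the solutions of (\ref{trace}). We obtain
\be\label{cohom}
H^k(Q)=0\quad(k\neq0),\qquad
H^0(Q)=\{f\text{ entire on }\xi_\perp^2=1,\text{ obeying }
(\ref{young}),(\ref{trace})\}.
\ee

To identify the action of the little group, restrict a cocycle to
$p\cdot\xi=p\cdot u_a=0$ and set the odd variables to zero. Coboundaries
vanish there, so the restriction equals (\ref{rep}). On this locus the null
rotation with parameter $b$ acts by $y\to y+(b\cdot y)p$. It multiplies $f$
by $e^{i\mu b\cdot\xi}$, while rotations act geometrically. The product of
two cocycles can be evaluated on the representatives (\ref{rep}). The phases
cancel, and (\ref{pizzetti}) gives
\be\label{norm}
(\Phi,\Phi)=\text{mean over }S^{D-3}\text{ of }(f,f)_{\rm Fock},
\ee
which is positive definite. The space (\ref{cohom}) contains all polynomial
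tensor fields on the sphere, so its completion is the full $L^2$ space.

Hence, for $p\neq0$, all solutions of (\ref{Lcs}) are pure gauge off the
light cone, and on it they form exactly the representation $(\mu,Y)$. The
residue of (\ref{exchange}) is the positive norm (\ref{norm}). Every state in
(\ref{cohom}) contributes to it, because $J=P(e^{i\mu n\cdot\xi}f)$ is a
conserved singlet for any $p$ with $p\cdot n=1$, on or off the cone.

\subsection{Two examples}

Let $\nabla=p^\mu\partial/\partial\xi^\mu-i\mu$, and let $\delta$, $\delta'$
have the argument $\xi^2-1$. For $Y=\emptyset$, a singlet is a function
$\Phi(\xi^\mu)$ modulo $(\xi^2-1)^2$. We have $Q\Phi=\theta\nabla\Phi$ and
$\Lambda=\bt\epsilon$, so that
\be
\cL=\frac2{D-2}\int d\xi\,\Big[\delta'\,p^2|\Phi|^2
+\tfrac12\delta\,|\nabla\Phi|^2\Big],\qquad
\delta\Phi=\big[p\cdot\xi-\tfrac12(\xi^2-1)\nabla\big]\epsilon .
\ee
This is the Schuster--Toro action \cite{ST}. Its $\delta'$ measure results
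from the integration over $\theta$ and $\bt$.

When $Y$ is a single box, a singlet is
$\Phi=A_\mu u_1^\mu+\varphi\,(\theta\bt_1+\theta_1\bt)$. The constraint
(\ref{H}) reads $\xi^\mu A_\mu=(\xi^2-1)\varphi$ modulo $(\xi^2-1)^2$. With
$F_\mu=\nabla A_\mu-p_\mu\varphi$ and $G=p^\mu A_\mu-(p\cdot\xi)\varphi$, one
finds $Q\Phi=\theta F_\mu u_1^\mu+\theta_1(G-\theta\bt\,\nabla\varphi)$ and
\be
\cL=\frac2{D-2}\int d\xi\,\Big\{\delta'\big[p^2A^*_\mu A^\mu-|G|^2\big]
+\delta\big[p^2|\varphi|^2+\tfrac12F^*_\mu F^\mu
+{\rm Re}\,(G^*\nabla\varphi)\big]\Big\}.
\ee
As a check, take $\mu=0$. The mode $A_\mu=a_\mu-\xi_\mu\,\xi^\nu a_\nu$ gives
$-\frac{D-3}{D-2}\,(p^2|a|^2-|p\cdot a|^2)$, which is Maxwell's Lagrangian.
The mode $A_\mu=b_{\mu\nu}\xi^\nu$, with $b$ antisymmetric, gives
$-\frac1{D-2}\,(p^2|b|^2-2|p\cdot b|^2)$, which is that of a two-form.

\section{Continuous spin from the massive action}\label{sec:limit}

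\subsection{The change of variables}

To a point of the supersphere we attach the null supervector $Z=(i\xi,1)$ in
$D+1$ dimensions. For $s\geqslant r$ and $\Phi\in\cH$, we define
\be\label{js}
j_s\Phi=\int_\xi W_Z\Phi,\qquad
W_Z\Phi=(Z\cdot U_0)^s\;
\Phi\Big(\xi,\;U_a-\frac{Z\cdot U_a}{Z\cdot U_0}\,U_0\Big).
\ee
Here $\Phi$ is regarded as a polynomial in the $U_a$ which does not depend on
the $v_a$. For $Y=\emptyset$ the kernel is $v_0^s(1+i\xi\cdot w/s)^s$, with
$w=s\,u_0/v_0$. At large $s$, the map therefore reduces to the rescaling of
\cite{BM} combined with a Fourier transform.

The polynomial $j_s\Phi$ belongs to $\cV_s$. The Young conditions hold
because $W_Z\Phi$ is invariant under $U_a\to U_a+tU_0$. For the traces,
consider the polynomials annihilated by all $\hd_A\cdot\hd_B$ and
$Z\cdot\hd_A$. This space contains $\Phi$. It is stable under
$U_0\cdot\hd_a$ and, since $Z\cdot Z=0$, under multiplication by
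$Z\cdot U_A$. It therefore contains every term of the Taylor expansion
\be\label{taylor}
W_Z\Phi=\sum_{k=0}^r\frac{(-1)^k}{k!}\,(Z\cdot U_0)^{s-k}\sum_{a_1,\dots,a_k}
\prod_i(Z\cdot U_{a_i})\prod_i(U_0\cdot\hd_{a_i})\,\Phi .
\ee

The operator $W_Z$ is built from contractions. If $X$ is a generator of
$osp(D,1|2)$, and $X_U$, $X_Z$ denote its action on the $U_A$ and on an
independent vector $Z$, then
\be\label{equiv}
(X_U+X_Z)\,W_Z\Phi=W_Z\,X_U\Phi .
\ee
For the generators (\ref{gens}), an integration by parts shows that they
commute with $j_s$. For $X=B$ we need three facts. First, $W_Z$ is
homogeneous of degree $s$ in $Z$, so that at $Z=(i\xi,1)$
\be
B_Z=is\,\theta-i\cD,\qquad \cD=\partial_{\bt}+\theta\;\xi\cdot\partial_\xi .
\ee
The vector field $\cD$ is tangent to the supersphere. Second, $W_Z$
annihilates the multiples of $Z\cdot U_a$. In
$B_U\Phi=\sum_av_a\partial_{\bt_a}\Phi$ we may thus replace $v_a$ by
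$-i\,\xi\cdot u_a$. Third,
\be\label{parts}
\int_\xi\cD F=-(D-3)\int_\xi\theta F .
\ee
Indeed, for $F$ homogeneous of degree $l$, the series (\ref{pizzetti}) and
the relation $[\Delta,\theta]=-2\partial_{\bt}$ give
$\int_\xi\partial_{\bt}F=-(l+D-3)\int_\xi\theta F$.

Inserting these three facts in (\ref{equiv}), we get
$Bj_s=j_s(-is\theta+R)$, where
\be\label{R}
R=-i\Big[\cD+(D-3)\theta+\sum_a(\xi\cdot u_a)\,\partial_{\bt_a}\Big]
\ee
does not depend on $s$. This operator preserves $\cH$, since it commutes with
$gl(c)$ and since, on the supersphere,
\be
[\xi\cdot\partial_a,iR]=-\theta\,\xi\cdot\partial_a,\qquad
[\partial_a\cdot\partial_b,iR]=\partial_{\bt_a}\,\xi\cdot\partial_b
+\partial_{\bt_b}\,\xi\cdot\partial_a .
\ee
With $m=\mu/s$, we arrive at the exact relation
\be\label{intertwine}
Q_m\,j_s=j_s\Big(Q+\frac\mu s\,R\Big).
\ee

\subsection{The limit}

We now compare the scalar products. An element $F\in\cV_s$ is annihilated by
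$U_0\cdot\hd_a$, so it is orthogonal to the image of $U_a\cdot\hd_0$. Modulo
this image we have, for any polynomial $\Psi$,
\be
(Z\cdot U_a)(Z\cdot U_0)^k\,\Psi\equiv
-\frac1{k+1}\,(Z\cdot U_0)^{k+1}(U_a\cdot\hd_0)\Psi .
\ee
Using this repeatedly in (\ref{taylor}), we find
\be
W_Z\Phi\equiv(Z\cdot U_0)^s\sum_k\frac{(s-k)!}{s!\,k!}\sum_{a_1,\dots,a_k}
\prod_i(U_{a_i}\cdot\hd_0)\prod_i(U_0\cdot\hd_{a_i})\,\Phi
=\kappa_s\,(Z\cdot U_0)^s\,\Phi .
\ee
To see the last equality, note that $\Phi$ is a highest weight vector of
$gl(c+1)$ for the ordering $1,\dots,c,0$. Each term has weight zero, and is
of the form $X^\dagger X$ in the unitary structure of the irreducible module
generated by $\Phi$. It therefore acts on $\Phi$ as a nonnegative number
which depends only on $s$ and $Y$. The term $k=0$ gives
$\kappa_s\geqslant1$.

In the Fock product, $(Z\cdot U_0)^s$ evaluates the other factor at
$U_0=Z^*=(-i\xi,1)$. Hence
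\be\label{adjoint}
(F,j_s\Phi)=\kappa_s\,s!\;\big(F|_{U_0=Z^*,\,v_a=0}\,,\ \Phi\big).
\ee
Taking $F=j_s\Psi$, we obtain
\be\label{products}
(j_s\Psi,j_s\Phi)=\mathcal N_s\,(T_s\Psi,\Phi),\qquad
\mathcal N_s=\kappa_s\,s!\;\nu_s,\qquad
\nu_s=\int_{\xi'}(1+\xi\cdot\xi')^s,
\ee
where
\be\label{Ts}
T_s\Psi(\xi,u_a)=\frac1{\nu_s}\int_{\xi'}(1+\xi\cdot\xi')^s\;
\Psi\Big(\xi',\,u_a-\frac{\xi'\cdot u_a}{1+\xi\cdot\xi'}\,\xi\Big).
\ee
This is the supersphere version of the intertwining kernel of conformal
representation theory \cite{Dobrev}.

The operator $T_s$ tends to the identity. To prove it, decompose
$\Delta=(\xi\cdot\partial)^2+\Delta_\xi$ with $\xi$ held fixed. Since
(\ref{pizzetti}) has the same coefficients as in $\mathbb R^{D-2}$, the usual
polar formula holds:
\be\label{polar}
\int_{\xi'}g(\xi\cdot\xi')\,F(\xi')=\int_{-1}^1d\rho(t)\,g(t)\,F_t(\xi),
\qquad d\rho\propto(1-t^2)^{\frac{D-5}2}dt .
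\ee
Here $\rho$ is a probability measure, $g$ is a polynomial, and
\be
F_t(\xi)=\sum_{k\geqslant0}
\frac{\Gamma(\frac{D-3}2)\,(1-t^2)^k}{4^kk!\,\Gamma(k+\frac{D-3}2)}\,
(\Delta_\xi^kF)(t\xi)
\ee
is the mean of $F$ at fixed $\xi\cdot\xi'=t$. In particular $\nu_s>0$. The
function $F_t(\xi)$ is entire in $(t,\xi)$ and equals $F(\xi)$ at $t=1$. So
$F_t-F$ is $1-t$ times an entire function. In the normalised measure
$(1+t)^kd\rho$, the mean of $1-t$ is a ratio of beta integrals, equal to
$(D-3)/(k+D-3)$. The mean of $F_t$ in this measure is thus $F+O(1/k)$,
uniformly on compact sets of $\xi$.

We apply this with $k=s-r$ to the numerator and to the denominator of
(\ref{Ts}). The remaining factor $(1+\xi\cdot\xi')^r$ clears the poles, so
the integrands are entire. At $\xi'=\xi$ they equal $2^r\Psi(\xi,u_a)$ and
$2^r$, where we used $\xi\cdot\partial_a\Psi=0$. Therefore
\be\label{Tlimit}
T_s\Psi=\Psi+O(1/s).
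\ee

Let $\cL_{m,s}$ be the massive Lagrangian. By (\ref{intertwine}) and
(\ref{products}), every singlet $\Phi\in\cH$ satisfies
\be
\mathcal N_s^{-1}\cL_{m,s}[j_s\Phi]=-(p^2+m^2)(T_s\Phi,\Phi)
+\big(T_s(Q+mR)\Phi,\ \bar M(Q+mR)\Phi\big).
\ee
Together with (\ref{Tlimit}), this gives the announced limit,
\be\label{limit}
\boxed{\ \cL_{\mu/s,\,s}\big[\mathcal N_s^{-1/2}j_s\Phi\big]
=\cL[\Phi]+O(1/s).\ }
\ee
No field equation or gauge condition has been used. The remainder has degree
two in $p$. By Cauchy's estimates, its coefficients are bounded by a constant
over $s$, times the square of the maximum of the components of $\Phi$ on a
fixed ball of $\mathbb C^D$. The limit therefore commutes with the
integration over $p$ when this maximum decreases rapidly. By
(\ref{intertwine}), the massive gauge transformations become
$\delta\Phi=\Pi(Q+\frac\mu sR)\Lambda$, and they converge at the same rate.

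\subsection{Every massive field is obtained}\label{sec:onto}

It remains to check that (\ref{limit}) involves the whole massive theory, in
other words that $j_s$ is onto. Since $\cV_s$ is finite-dimensional with a
nondegenerate product, it is enough to show that an element $F$ orthogonal to
$j_s\cH$ vanishes.

Let $f(\xi,u_a)$ be the value of $F$ at $U_0=Z^*$, $U_a=(\tilde u_a,0)$. At
$U_0=Z^*$, the condition $U_0\cdot\hd_aF=0$ reads
$\partial_{v_a}F=i\,\xi\cdot\partial_aF$. Hence
$\tilde\partial_a\cdot\tilde\partial_b\,F=\hd_a\cdot\hd_b\,F=0$, and $f$
belongs to $\cH$. By (\ref{adjoint}) it is orthogonal to $\cH$, so $f=0$.

Let $\mathcal I$ be the ideal generated by the $U_0\cdot U_A$. Modulo
$\mathcal I$ and $v_0-1$, we have $U_0=Z^*$ with $\xi=iu_0$, and
$U_a=(\tilde u_a,0)+v_aU_0$. Since $F$ is invariant under shifts of $U_a$
along $U_0$, the equality $f=0$ means that $F\in\mathcal I+(v_0-1)$. By
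homogeneity in $U_0$, we get $v_0^kF\in\mathcal I$ for some $k$.

Choose a lexicographic order which starts with
$u_1^{2},u_2^{3},\dots,u_c^{c+1},u_0^{1}$, the superscripts being spatial
indices. The leading monomials of the generators of $\mathcal I$ are
$(u_0^1)^2$ and $u_0^{a+1}u_a^{a+1}$. They are pairwise coprime and contain
only commuting variables. By Buchberger's criterion \cite{Cox}, the monomials
divisible by none of them form a basis modulo $\mathcal I$. Multiplication by
$v_0$ is injective on this basis, so $F\in\mathcal I$. Then $F$ is orthogonal
to every traceless polynomial, and $F=0$. As $j_s$ commutes with $sl(2)$, it
also maps singlets onto singlets.

\section{Fermionic actions}\label{sec:fermions}

\subsection{Spinors on the supersphere}

Let $S$ be an irreducible module of $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$,
with the product $\bar\psi\chi=i\psi^\dagger\gamma^0\chi$, for which the
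$\gamma^\mu$ are anti-Hermitian. The odd directions contribute a bosonic
oscillator. Fields now take values in $S$ and are polynomials
$\Phi=\sum_k\Phi_kz^k$ in a variable $z$ of ghost number one. The operators
$z$ and $\partial_z$ anticommute with all the odd variables. We let
$\Gamma^\mu$ act on $\Phi_kz^k$ as $(-1)^k\gamma^\mu$, and we set
\be
\Gamma\cdot y=\Gamma_\mu y^\mu+\vartheta\,\partial_z-2\bvt\,z,\qquad
\Gamma\cdot\partial_y=\Gamma^\mu\partial_\mu+\partial_z\partial_{\bvt}
+2z\,\partial_\vartheta .
\ee
Then $\{\Gamma\cdot y,\Gamma\cdot y'\}=2y\cdot y'$ and
$\{z,\Gamma\cdot y\}=\vartheta$. These new contractions commute with
\be
Q=q+z\,\Gamma\cdot p-i\mu\,\theta,\qquad M=M_0-z^2,
\ee
where $M_0$ is the operator called $M$ in (\ref{gens}). The relations
(\ref{algebra}) still hold, with $\Box=p^2$.

The field space $\cH$ is defined by (\ref{H}) and by
\be\label{gammatrace}
\Gamma\cdot\partial_a\,\Phi=0,\qquad \Gamma\cdot\xi\;\Phi=\Phi .
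\ee
The argument of Section \ref{sec:proj} applies with two changes. One adds
$\sum_a(\Gamma\cdot u_a)(\Gamma\cdot\partial_a)$ to $A$, and one replaces
$\delta$ by $\delta+1$ in the formulas for $\mathcal C$ and $e(\lambda)$.
Then $\mathcal C$ is again the Casimir up to a constant, and it commutes with
the $\Gamma\cdot\partial_a$. A gamma-trace removes a box from the diagram, so
the induction is unchanged. The projector onto $\cH$ is
$P=\frac12(1+\Gamma\cdot\xi)P_YP_\xi$. Its factors commute, because
$\Gamma\cdot\xi$ anticommutes with $\Gamma\cdot\tilde u_a$ and
$\Gamma\cdot\tilde\partial_a$.

On Laurent polynomials in $z$ we define the Hermitian product
\be
(\Phi,\Psi)=i\sum_k(-1)^k\,(\Phi_k,\Psi_{-1-k}).
\ee
It gives $z^\dagger=-z$, $\partial_z^\dagger=\partial_z$ and
$\Gamma_\mu^\dagger=\Gamma_\mu$. Hence $Q$, $M$, $\Gamma\cdot\xi$ and $P$ are
Hermitian. The product vanishes between polynomials. It puts $\cH$ in duality
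with the space $\cH'$ defined by the same constraints on Laurent polynomials
modulo polynomials. Since $M_0$ is nilpotent, $M$ has the inverse
$-\sum_kM_0^kz^{-2k-2}$, which is a finite sum. For $\Phi,\Psi\in\cH$ we set
\be
\langle\Phi,\Psi\rangle=(\Phi,M^{-1}\Psi).
\ee
This Hermitian form pairs ghost numbers $k$ and $1-k$. It plays the role of
the picture-changed product in the Ramond sector of string field theory
\cite{Witten}. An element $\Psi$ is orthogonal to all of $\cH$ exactly when
$M^{-1}\Psi$ is a polynomial, that is when $\Psi\in M\cH$.

The fermionic Lagrangian is
\be\label{Lf}
\boxed{\ \cL[\Phi]=\langle\Phi,Q\Phi\rangle,\qquad\Phi\in\cH^0,\qquad
\delta\Phi=Q\Lambda+M\chi.\ }
\ee
It is of first order in $p$, and it is gauge invariant by (\ref{algebra}).
Without the variables $\xi$ and $u_a$, it is Dirac's Lagrangian
$-\bar\psi\gamma\cdot\partial\psi$.

\subsection{Physical content}

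The equation of motion is $Q\Phi=MC$ for some $C\in\cH^{-1}$. Since $M$ is
injective, it implies $QC=p^2\Phi$. We recover the system (\ref{triplet}),
with the symmetry (\ref{gauge}), so the derivation of (\ref{H0}) applies.

At $p^2=0$, the kernel and the image of $\gamma\cdot p$ coincide. The
cohomology of $z\,\Gamma\cdot p$ is therefore $\ker\gamma\cdot p$, placed at
order $z^0$. The homotopy (\ref{homotopy}) anticommutes with
$z\,\Gamma\cdot p$. The steps of Section \ref{sec:cscontent} then give
(\ref{cohom}), where $f$ now takes values in $\ker\gamma\cdot p$ and also
obeys the transverse version of (\ref{gammatrace}).

The space $\ker\gamma\cdot p$ is an irreducible Clifford module of
$\mathbb R^{D-2}$, on which null rotations act trivially. The condition
$\gamma\cdot\xi_\perp f=f$ selects in it an irreducible spinor of
$Spin(D-3)$. For odd $D$ this spinor is chiral, and the two inequivalent
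choices of $S$ give the two chiralities. Hence $f$ belongs to the
representation of highest weight $(r_1+\frac12,r_2+\frac12,\dots)$, with
either sign of the last entry when $D$ is odd. Every double valued continuous
spin UIR is obtained in this way, with multiplicity one.

A current $J\in\cH^1$ is conserved when $QJ=MJ'$ for some $J'\in\cH^0$. Then
$QJ'=p^2J$, and the exchange is proportional to $\langle J,J'\rangle/p^2$. On
the cone, the residue depends only on the class $f$ of $J'$, because $Q$ is
Hermitian and $H^1(Q)=0$ in $\cB$. We may thus compute it with
$J'=e^{i\mu n\cdot\xi}f$ and $J=\frac12z\,\Gamma\cdot n\,J'$. It is the mean
over $S^{D-3}$ of $-\frac i2\bar f\,\gamma\cdot n\,f$. When the spatial parts
of $p$ and $n$ are parallel, this expression equals $-f^\dagger f/2p^0$. It
is definite and has the same sign as for the Dirac field, so there are no
ghosts.

\subsection{The limit}

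In $D+1$ dimensions we use $\hat\Gamma\cdot U=\sigma_1\,\Gamma\cdot
u+\sigma_2\,v$, where the $\sigma_i$ are Pauli matrices, and we keep the
component $\sigma_3=-1$. The space $\cV_s$ is defined by (\ref{Vs}) and
$\hat\Gamma\cdot\hd_A\Phi=0$. The massive Lagrangian is
$\langle\Phi,Q_m\Phi\rangle$, with
\be
Q_m=q+z\,\Gamma\cdot p+m(B-iz),\qquad Q_m^2=(p^2+m^2)M .
\ee
The computation above now leaves the gamma-traceless $Spin(D-1)$ tensors of
symmetry $(s,Y)$ with values in $\ker(\gamma\cdot p-im)$. This is the massive
fermion.

We define $j_s$ by (\ref{js}), for each power of $z$. On $\sigma_3=-1$, the
operator $\hat\Gamma\cdot Z$ acts as $i(\Gamma\cdot\xi-1)$, which annihilates
$\Phi$. We may therefore add $\hat\Gamma\cdot\hd_A$ and $\hat\Gamma\cdot Z$
to the operators used before (\ref{taylor}), and conclude that
$j_s\Phi\in\cV_s$. The relation (\ref{intertwine}) holds with $R$ replaced by
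$R'=R-iz$. This operator preserves (\ref{gammatrace}), because
\be
[\Gamma\cdot\xi,iR']=(\theta+2z)(1-\Gamma\cdot\xi),\qquad
[\Gamma\cdot\partial_a,iR']=\partial_{\bt_a}(\Gamma\cdot\xi-1)
-2z\,\Gamma\cdot\partial_a .
\ee
The formulas (\ref{products}) and (\ref{Tlimit}) do not involve the spinor,
and $j_s$ commutes with $M$. For $m=\mu/s$ we find
\be
\mathcal N_s^{-1}\langle j_s\Phi,Q_m\,j_s\Phi\rangle
=\big(T_s\Phi,\ M^{-1}(Q+mR')\Phi\big)
=\langle\Phi,Q\Phi\rangle+O(1/s),
\ee
which is the limit (\ref{limit}) for fermions.

The map $j_s$ is again onto. Each ghost number sector of $\cV_s$ is
finite-dimensional. Let $F$ be an element of the dual space $\cV_s'$, defined
like $\cH'$, which is orthogonal to the image. Define $f$ as in Section
\ref{sec:onto}. At $U_0=Z^*$, the gamma-trace condition gives
$\Gamma\cdot\tilde\partial_aF=-(1+\Gamma\cdot\xi)\,\xi\cdot\partial_aF$. So
$(1+\Gamma\cdot\xi)f$ belongs to $\cH'$, and it vanishes by (\ref{adjoint}).

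Now $\hat\Gamma\cdot Z^*$ acts as $-i(1+\Gamma\cdot\xi)$. The argument of
Section \ref{sec:onto} therefore gives
$(\hat\Gamma\cdot U_0)F\in\mathcal I$. Modulo the $U_0\cdot U_a$ with
$a\geqslant1$, we can write $(\hat\Gamma\cdot U_0)F=(U_0\cdot U_0)G$, so that
\be
(U_0\cdot U_0)\,\big(F-(\hat\Gamma\cdot U_0)G\big)=0 .
\ee
The same leading monomials show that $U_0\cdot U_0$ is not a zero divisor
modulo the $U_0\cdot U_a$. Hence $F$ is a sum of multiples of
$\hat\Gamma\cdot U_0$ and of the $U_0\cdot U_a$. It is then orthogonal to
$\cV_s$, and $F=0$.

\section{Conclusions and perspectives}\label{sec:conclusions}

The Lagrangians (\ref{Lcs}) and (\ref{Lf}) describe massless continuous spin
particles with any Young diagram, in any dimension $D\geqslant4$. They are
local and covariant, and their physical states have positive norm. They are
the limits of the massive Lagrangians of Sections \ref{sec:massive} and
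\ref{sec:fermions} under the change of variables (\ref{js}). In these
variables, the massive and the continuous spin theories are written on a
single field space. They differ by terms of order $m$ in the operator $Q$ and
in the mass shell, and by the kernel $T_s$ in the scalar product.

One restriction should be recalled. For bosons in odd dimensions with
$2c=D-3$, our action describes the two UIR exchanged by parity together. We
have not constructed an action for only one of them. We also note that the
limit concerns classical actions. The corresponding limit for quantum fields,
and its effect on their localisation, is studied in four dimensions in
\cite{Rehren}.

Two extensions seem accessible. The first is to anti de Sitter space, where
one could look for solutions of the algebraic equations of \cite{MetsaevBV}
on the space (\ref{H}). The second concerns interactions. Currents coupled to
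the field $Y=\emptyset$ have been studied in \cite{STZ}. For a general
diagram, the conservation law is the single equation $QJ=0$, and
(\ref{exchange}) gives the exchange. It would be interesting to know which
currents of massive higher-spin fields have a limit in $\cH$.

\end{document}
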